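\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cR}{{\cal R}}
\newcommand{\bq}{\bar{q}}
\newcommand{\bv}{\bar{v}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\pf}{\noindent{\bf Proof\,:} }
\newcommand{\eop}{{\hfill$\Box$}\bigskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{\bf Slow Charges in the Presence of Radiation:\\
Sharp Error Bounds for the Darwin Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We consider $N$ rigid charges coupled to the Maxwell field, at mutual distances
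of order $\eps^{-1}$ and with orbital velocities of order $\sqrt{\eps}$. Kunze and
Spohn derived the Darwin dynamics for small charges, for times of order
$\eps^{-3/2}$, and for an initial field without radiation. We admit arbitrary
charges and any square integrable radiation field of energy
$\cE\le c_0\sqrt{\eps}$, which may far exceed the mechanical energy. If the initial
momenta are matched, then over times of order $\eps^{-3/2}$ the error is at most of
order $\eps^{1/2}+\eps^{-3/4}\cE^{1/2}+\eps^{-3/2}\cE$ in the positions and
$\eps^2+\cE^{1/2}$ in the velocities. For every orbit which emits dipole radiation
both bounds are attained, in the whole range of $\cE$. In particular
$\cE=o(\sqrt{\eps})$ is the exact condition on the energy for the Coulomb limit.
For scattering orbits, among them all orbits of like charges, the approximation
extends to all positive times.
\end{abstract}


\section{Introduction}

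The Coulomb and Darwin forces between slow charges are obtained by eliminating
the electromagnetic field, on the understanding that the field is the one
produced by the charges themselves, cf.~\cite[\S 65]{LL}. An actual field also
contains radiation which has come from elsewhere, and of which little more than
the energy may be known. In this paper we determine how much of such radiation
the mechanical description tolerates, and how large an error it causes.

We work with the Abraham model \cite{S}, in units where the speed of light is
one. Particle $\alpha=1,\ldots,N$ has position $q_\alpha$, velocity
$v_\alpha=\dot{q}_\alpha$, charge $e_\alpha\in\R$, bare mass $m_{{\rm b}\alpha}>0$,
and momentum $p_\alpha(v_\alpha)$, where
$p_\alpha(v)=m_{{\rm b}\alpha}(1-v^2)^{-1/2}v$. Its charge is smeared by a radial
function $\varphi$ with
\[ 0\le\varphi\in C_0^\infty(\R^3),\quad \varphi(x)=0\ \mbox{ for }|x|\ge R,\quad
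   \int d^3x\,\varphi(x)=1. \]
The equations of motion are
\begin{gather}
   \partial_tB=-\nabla\wedge E,\qquad
   \partial_tE=\nabla\wedge B-\sum_\alpha e_\alpha\varphi(x-q_\alpha)v_\alpha,
   \label{maxwell}\\
   \nabla\cdot E=\sum_\alpha e_\alpha\varphi(x-q_\alpha),\qquad\nabla\cdot B=0,
   \label{constr}\\
   \frac{d}{dt}\,p_\alpha(v_\alpha)=e_\alpha\int d^3x\,\varphi(x-q_\alpha)
   \big[E(x,t)+v_\alpha\wedge B(x,t)\big].\label{lorentz}
\end{gather}
The coupling is locally Lipschitz in $(q,p,E,B)\in\R^{6N}\times L^2$ and the energy
is conserved. Hence data of finite energy give rise to a unique global solution,
which depends continuously on them; see \cite{KoS,BDD} for the existence theory.

Suppose that the distances are of order $\eps^{-1}$ and the velocities of order
$\sqrt{\eps}$. Then the mechanical energy is of order $\eps$ and the orbital time
is of order $\eps^{-3/2}$. On this time scale Kunze and Spohn \cite{KS1} proved that
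the Darwin Lagrangian describes the positions up to $\cO(\sqrt{\eps})$ and the
velocities up to $\cO(\eps^2)$. They assume that the $|e_\alpha|$ lie below a
threshold depending on the length of the time interval, and that the initial field
is exactly a sum of charge solitons. The comparison starts after a time of order
$\eps^{-1}$. In \cite{KS2}, under the same hypotheses, they include radiation
damping. The bounds for positions and velocities are unchanged there, while the
energy is controlled to a higher precision. The introduction of \cite{KS2} points
out that one has to specify for which initial conditions, including those of the
field, such expansions are valid.

Let us see what to expect if radiation of energy $\cE$ is added. A wave of length
$\lambda$ has a vector potential of size up to $(\cE/\lambda)^{1/2}$, and it changes
the velocity of a charge by this amount during a time $\lambda$. For
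$\lambda\cong 1$ we get a velocity error $\cE^{1/2}$, and for
$\lambda\cong\eps^{-3/2}$ a displacement $\eps^{-3/4}\cE^{1/2}$. To first order the
velocity returns to its former value once the wave has passed. To second order,
however, the charge scatters the wave and takes up a momentum of order $\cE$. This
radiation pressure leads to a displacement $\eps^{-3/2}\cE$, which reaches the
size of the orbit at $\cE\cong\sqrt{\eps}$. Thus it is the momentum of the
radiation, rather than its energy, which has to be small on the mechanical scale.
We will prove that nothing worse can happen, and that each of these effects does
occur. The charges may have any size, the comparison starts at $t=0$, and for
scattering orbits it continues for all times. Bound orbits are followed only for
times of order $\eps^{-3/2}$, and collisions are excluded, as in \cite{KS1}.

The proofs in \cite{KS1,KS2} rest on bounds for several derivatives of the true
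velocities. No such bounds hold here: for $\cE\gg\eps$ the velocities may
oscillate on the microscopic time scale with an amplitude much larger than
$\sqrt{\eps}$. Nor can we rely on a decay of the oscillations, since a rigid charge
of suitable size may oscillate without radiating \cite{BW}. We therefore expand
only the fields of the comparison motion. The deviation from this motion is
controlled through an energy balance and a momentum balance for each particle
separately. The exchange of radiation between the particles is handled by
interpolation in the direction of emission, see Lemma \ref{ampl}.

Several tools are taken from earlier work. The decomposition into plane waves is
the translation representation of Lax and Phillips \cite{LP}. The use of energy
and momentum as a Lyapunov function for a single soliton goes back to Bambusi and
Galgani \cite{BG}, and it was applied to effective dynamics in \cite{KKS}. Our
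matching condition is modeled on the symplectic projection onto the solitons,
cf.~\cite{IKS}. For a single weakly coupled charge, scattering with general
fields of finite energy was studied by Germain \cite{G}. The expansion of the
retarded potentials in Appendix B is the classical one of \cite[\S\S 65, 75]{LL}.


\section{Main results}

We first introduce the comparison dynamics. With the unitary Fourier transform,
let
\[ m_{\rm e}=\frac12\int d^3k\,|\hat{\varphi}(k)|^2k^{-2},\quad
   m_\alpha=m_{{\rm b}\alpha}+\frac43e_\alpha^2m_{\rm e},\quad
   m_\alpha^\ast=m_{{\rm b}\alpha}+\frac{16}{15}e_\alpha^2m_{\rm e}. \]
Write $U=\sum_{\alpha<\beta}e_\alpha e_\beta/(4\pi|r_\alpha-r_\beta|)$ and
$n_{\alpha\beta}=(r_\alpha-r_\beta)/|r_\alpha-r_\beta|$. On the orbital scale the
Darwin Lagrangian reads
\[ {\cal L}_{\rm D}=\sum_\alpha\Big(\frac12m_\alpha u_\alpha^2
   +\frac{\eps}{8}m_\alpha^\ast u_\alpha^4\Big)-U
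   +\eps\sum_{\alpha<\beta}\frac{e_\alpha e_\beta}{8\pi|r_\alpha-r_\beta|}
   \Big(u_\alpha\cdot u_\beta
   +(u_\alpha\cdot n_{\alpha\beta})(u_\beta\cdot n_{\alpha\beta})\Big). \]
For $\iota\in\{0,1\}$ and fixed data $(r_\alpha^0,u_\alpha^0)$ at $t=0$ we consider
$\dot{r}_\alpha=u_\alpha$ and
\begin{equation}\label{comp}
   \frac{d}{dt}\frac{\partial{\cal L}_{\rm D}}{\partial u_\alpha}
   =\frac{\partial{\cal L}_{\rm D}}{\partial r_\alpha}
   -\iota\,\eps^{3/2}\frac{e_\alpha}{6\pi}\sum_{\beta,\beta'}
   \frac{e_\beta}{m_\beta}\,(u_{\beta'}\cdot\nabla_{r_{\beta'}})\nabla_{r_\beta}U.
\end{equation}
For $\iota=0$ this is the Darwin dynamics, and for $\iota=1$ it includes the
radiation damping of \cite{KS1,KS2}. Setting $\eps=0$ gives the Coulomb solution
$(r^{\rm C}_\alpha,u^{\rm C}_\alpha)$. We fix $T\in\,]0,\infty]$ and assume that this
solution exists on $[0,T]$, which means $[0,\infty[$ if $T=\infty$, and that
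\begin{equation}\label{H}
   \inf_{t\in[0,T]}\frac{|r^{\rm C}_\alpha(t)-r^{\rm C}_\beta(t)|}{1+t}>0,
   \quad\alpha\neq\beta.
\end{equation}
For $T<\infty$ this says only that $T$ precedes the first singularity. For
$T=\infty$ it says that the particles scatter with distinct asymptotic velocities.
If all charges have the same sign, then (\ref{H}) holds with $T=\infty$ for all
data, cf.~\cite{Rein}. Indeed,
$Q=\sum_\alpha m_\alpha|r^{\rm C}_\alpha-tu^{\rm C}_\alpha|^2+2t^2U$ satisfies
$\dot{Q}=2tU\le Q/t$, whence $U\le C/(1+t)$.

We transfer the solution of (\ref{comp}) to the microscopic scale by
\begin{equation}\label{scale}
   \bq_\alpha(t)=\eps^{-1}r_\alpha(\eps^{3/2}t),\quad
   \bv_\alpha(t)=\sqrt{\eps}\,u_\alpha(\eps^{3/2}t),\quad
   t\in I=[0,T\eps^{-3/2}],
\end{equation}
and we denote by $\ell(t)=\eps^{-1}+\sqrt{\eps}\,t$ the scale of the distances.

\begin{lemma}\label{ode}
Assume (\ref{H}). For small $\eps$ the solution of (\ref{comp}) exists on $[0,T]$,
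and on $I$ we have, with constants independent of $\eps$,
\begin{gather}
   C_0^{-1}\ell\le|\bq_\alpha-\bq_\beta|\le C_0\ell\quad(\alpha\neq\beta),\qquad
   |\bv_\alpha|\le C_0\sqrt{\eps},\qquad
   |\dot{\bv}_\alpha|+|\ddot{\bv}_\alpha|\le C_0\ell^{-2},\label{adm}\\
   |(d/dt)^k\bv_\alpha|\le C_k\,\ell^{-2}(\sqrt{\eps}/\ell)^{k-1},\quad k\ge 1.
   \label{higher}
\end{gather}
\end{lemma}
The proof is given in Appendix A.

We turn to the data for the Abraham model. We take $q_\alpha(0)=\bq_\alpha(0)$, any
velocities $|v_\alpha(0)|<1$, and any fields in $L^2$ which satisfy (\ref{constr}).
The soliton of unit charge and velocity $V$ has the fields
\[ E_V=-\nabla\phi_V+(V\cdot\nabla\phi_V)V,\quad B_V=-V\wedge\nabla\phi_V,\quad
   \hat{\phi}_V(k)=\hat{\varphi}(k)/[k^2-(k\cdot V)^2]. \]
Let $(E_\alpha^0,B_\alpha^0)=e_\alpha(E_V,B_V)(\cdot-\bq_\alpha(0))$ with
$V=\bv_\alpha(0)$. We define the radiation field and its energy by
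\begin{equation}\label{data}
   (E,B)|_{t=0}=\sum_\alpha(E_\alpha^0,B_\alpha^0)+(E^{\rm rad},B^{\rm rad}),\qquad
   \cE=\frac12\int d^3x\,\big(|E^{\rm rad}|^2+|B^{\rm rad}|^2\big).
\end{equation}
Thus $E^{\rm rad}$ and $B^{\rm rad}$ are arbitrary divergence free fields in $L^2$.
The initial momenta are compared through
\begin{equation}\label{mu}
   \mu_\alpha=p_\alpha(v_\alpha(0))-p_\alpha(\bv_\alpha(0))
   +\int d^3x\,\big(E_\alpha^0\wedge B^{\rm rad}+E^{\rm rad}\wedge B_\alpha^0\big),
   \qquad\mu=\max_\alpha|\mu_\alpha|.
\end{equation}
We call the data {\em matched} if $\mu=0$. For each radiation field exactly one
choice of the $v_\alpha(0)$ is matched. If $\bv_\alpha(0)=0$, then the integral in
(\ref{mu}) is $e_\alpha$ times the smeared vector potential of the radiation in the
Coulomb gauge, so that it is the canonical momenta which are matched.

Our main result is

\begin{theorem}\label{main}
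Let $e_\alpha\in\R$ and $m_{{\rm b}\alpha}>0$ be arbitrary, let $\iota\in\{0,1\}$,
and assume (\ref{H}) for some $T\in\,]0,\infty]$. There are $\eps_0,c_0,C>0$ such
that for $\eps\le\eps_0$, for all data with $\cE+\mu\le c_0\sqrt{\eps}$, and for all
$t\in I$ and $\alpha=1,\ldots,N$,
\begin{align}
   |q_\alpha(t)-\bq_\alpha(t)| & \le
   C\big(\eps^2+\eps^{3/4}\cE^{1/2}+\cE+\mu\big)\,(\eps^{-3/2}+t),\label{main-q}\\
   |v_\alpha(t)-\bv_\alpha(t)| & \le C\big(\eps^2+\cE^{1/2}+\mu\big).\label{main-v}
\end{align}
\end{theorem}

For the Darwin dynamics none of the terms in $\eps$ and $\cE$ can be improved. Let
$T<\infty$, and denote by ${\rm err}_q(\eps,\cE_0)$ and ${\rm err}_v(\eps,\cE_0)$ the
suprema of the left-hand sides of (\ref{main-q}) and (\ref{main-v}) over $\alpha$,
over $t\in I$, and over all matched data with $\cE\le\cE_0$.

\begin{theorem}\label{sharp}
In Theorem \ref{main} let $T<\infty$ and $\iota=0$, and suppose that
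$\sum_\beta e_\beta u^{\rm C}_\beta$ is not constant on $[0,T]$. Then for small $\eps$
and $0\le\cE_0\le c_0\sqrt{\eps}$
\[ {\rm err}_q(\eps,\cE_0)\asymp\eps^{1/2}+\eps^{-3/4}\cE_0^{1/2}+\eps^{-3/2}\cE_0,
   \qquad{\rm err}_v(\eps,\cE_0)\asymp\eps^2+\cE_0^{1/2}, \]
where $\asymp$ means upper and lower bounds with positive constants independent of
$\eps$ and $\cE_0$. This remains true if one admits only radiation which leaves the
motion unchanged up to the time $T\eps^{-3/2}/3$.
\end{theorem}

The term $\eps^2$ in Theorem \ref{main} is due to the comparison dynamics alone.
If the latter is refined, then the terms containing $\cE$ keep their form.

\begin{theorem}\label{refined}
Under the hypotheses of Theorem \ref{main}, and with $\eps_0$ and $c_0$ decreased if
necessary, the following holds for $t\in I$.

\noindent (a) Let $\iota=1$, and put
\begin{equation}\label{j}
   j_\alpha(t)=\frac{e_\alpha}{6\pi}\sum_\beta e_\beta\dot{\bv}_\beta(t),\qquad
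   \tilde{\mu}=\max_\alpha|\mu_\alpha+j_\alpha(0)|.
\end{equation}
Then $|q_\alpha(t)-\bq_\alpha(t)|\le
C(\eps^{5/2}+\eps^{3/4}\cE^{1/2}+\cE+\tilde{\mu})(\eps^{-3/2}+t)$.

\noindent (b) Let $T<\infty$, and let $(q^{\rm s}_\alpha,v^{\rm s}_\alpha)$ be the
solution of the Abraham model with $\cE=\mu=0$. Then
\[ |q_\alpha(t)-q^{\rm s}_\alpha(t)|\le
   C\big(\eps^{-3/4}\cE^{1/2}+\eps^{-3/2}(\cE+\mu)\big),\qquad
   |v_\alpha(t)-v^{\rm s}_\alpha(t)|\le C(\cE^{1/2}+\mu). \]
\end{theorem}

\noindent{\bf Remarks} (i) The data of \cite{KS1,KS2} are those with $\cE=\mu=0$.
For them and $T<\infty$, Theorem \ref{main} gives the bounds of
\cite[Theorem 2.2]{KS1}, without a restriction on the charges and from $t=0$ on.
For $T=\infty$ it gives $|v_\alpha-\bv_\alpha|\le C\eps^2$ uniformly in $t\ge 0$.
\smallskip

\noindent (ii) Since the errors are monotone in $\cE_0$, Theorem \ref{sharp} yields
the following thresholds.
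\begin{center}
\begin{tabular}{lll}
   precision & & holds if and only if \\ \hline
   Coulomb limit & ${\rm err}_q=o(\eps^{-1})$ & $\cE_0=o(\eps^{1/2})$ \\
   below the Darwin correction & ${\rm err}_q=o(1)$ & $\cE_0=o(\eps^{3/2})$ \\
   position bound of \cite{KS1} & ${\rm err}_q=\cO(\eps^{1/2})$
      & $\cE_0=\cO(\eps^{5/2})$ \\
   velocity bound of \cite{KS1} & ${\rm err}_v=\cO(\eps^2)$ & $\cE_0=\cO(\eps^4)$
\end{tabular}
\end{center}
By the last statement of that theorem, these thresholds are not an effect of the
initial time slip. \smallskip

\noindent (iii) For $T<\infty$, $\cE=\cO(\eps^{7/2})$, and
$\tilde{\mu}=\cO(\eps^{5/2})$, Theorem \ref{refined}(a) gives the positions up to
$\cO(\eps)$, as compared to $\cO(\sqrt{\eps})$ in \cite{KS2}. By part (b), an
approximation of any order which is known for soliton data carries over to general
data, at the price of the stated terms.


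\section{Self--action and mutual interaction}\label{sect3}

In this section $\bq$ is any $C^3$ motion on $I$ which satisfies (\ref{adm}), and
$\cE$, $\mu_\alpha$ are defined relative to it. The constants depend only on $C_0$
and on the parameters of the model, and $\eps$ is small. For $t<0$ we put
$q_\alpha(t)=\bq_\alpha(t)=\bq_\alpha(0)+t\bv_\alpha(0)$ and $\ell(t)=\eps^{-1}$. A
soliton is the retarded field of a uniform motion. Hence $(E,B)$ is the sum of the
retarded fields of the $N$ world lines $q_\alpha$ and of the free field with data
$(E^{\rm rad},B^{\rm rad})$. We write
\[ d_\alpha=q_\alpha-\bq_\alpha,\qquad w_\alpha=v_\alpha-\bv_\alpha,\qquad
   \eta=\cE^{1/2}, \]
and we will often use that
\begin{equation}\label{ell}
   \int_0^\infty dt\,\ell^{-k}=\frac{\eps^{k-3/2}}{k-1},\quad k>1.
\end{equation}

\subsection{Plane waves}

For $s\in\R$ and $\omega\in S^2$ let
$G^\sharp(s,\omega)=\partial_s\int_{x\cdot\omega=s}d^2x\,G(x)$. The Fourier transform
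of $G^\sharp$ in $s$ is $2\pi i\lambda\hat{G}(\lambda\omega)$. Therefore
$G\mapsto G^\sharp$ extends to a bijection from $L^2(\R^3)$ onto the functions in
$L^2(\R\times S^2)$ which are odd under $(s,\omega)\mapsto(-s,-\omega)$, and
\begin{equation}\label{planch}
   \int d^3x\,GH=\frac{1}{8\pi^2}\iint ds\,d\omega\,G^\sharp H^\sharp,\qquad
   (\nabla G)^\sharp=\omega\,\partial_sG^\sharp.
\end{equation}
Put $\chi(s)=\int_{x\cdot\omega=s}d^2x\,\varphi(x)$ and $\psi=\chi\ast\chi$. Both
functions are smooth, even, and of integral one, with supports in $[-R,R]$ and
$[-2R,2R]$. Moreover $\varphi(\cdot-q)^\sharp=\chi'(s-\omega\cdot q)$, and
$\psi(0)=\int\chi^2=4\pi m_{\rm e}$.

Let $y^\perp=y-(\omega\cdot y)\omega$. We call
\[ f=\frac{1}{4\pi}\big((E^\sharp)^\perp-\omega\wedge B^\sharp\big) \]
the {\em profile} of the field $(E,B)$. The two terms are its odd and its even part.
Thus divergence free fields in $L^2$ correspond bijectively to the
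$f\in L^2(\R\times S^2;\R^3)$ with $f\cdot\omega=0$, and for them (\ref{planch}) gives
\begin{equation}\label{en-mom}
   \frac12\int d^3x\,(E^2+B^2)=\|f\|^2,\qquad
   \int d^3x\,E\wedge B=\iint ds\,d\omega\,\omega|f|^2,
\end{equation}
where $\|\cdot\|$ is the norm of $L^2(\R\times S^2)$.

We now fix one particle and omit its index. Define
\[ \av{f}=\int ds\,\chi(s-\omega\cdot q)f,\quad
   \av{f}'=\int ds\,\chi'(s-\omega\cdot q)f,\quad
   L(\omega,v)y=y+v\wedge(\omega\wedge y). \]
By (\ref{planch}), the force exerted by a divergence free field with profile $f$ is
\begin{equation}\label{force}
   \cF[f]=\frac{e}{2\pi}\int d\omega\,L(\omega,v)\av{f}'.
\end{equation}
This formula also applies to the retarded field of the particle itself, since the
longitudinal part of that field is radial about $q$ and exerts no force. By
(\ref{maxwell}) the profile of the retarded field satisfies
\begin{equation}\label{transport}
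   (\partial_t+\partial_s)f=-\frac{e}{4\pi}\,v^\perp\chi'(s-\omega\cdot q),
\end{equation}
whereas the free field has a profile $Z(t,s,\omega)=Z^0(s-t,\omega)$ with
$\|Z^0\|=\eta$. Set
\[ a(\omega,V)=\frac{V^\perp}{1-\omega\cdot V},\qquad
   b(\omega,V)w=w^\perp+(\omega\cdot w)\,a(\omega,V). \]
By (\ref{transport}) the profile of $(E_V,B_V)$ is $-a(\omega,V)\chi(s)/4\pi$. Unless
indicated otherwise, $a$ and $b$ are evaluated at $V=\bv$. For $y\cdot\omega=0$ the
transpose of $b$ acts as $b^\top y=y+(a\cdot y)\omega$, and with $w=v-\bv$ one checks
that
\begin{align}
   v^\perp & =(1-\omega\cdot v)\,a+bw,\label{id1}\\
   L(\omega,v)y & =(1-\omega\cdot v)\,b^\top y+(bw\cdot y)\,\omega,\label{id2}\\
   w\cdot L(\omega,v)y & =(1-\omega\cdot\bv)\,bw\cdot y.\label{id3}
\end{align}
In view of (\ref{id1}) the solution of (\ref{transport}) splits as
$f=-\frac{e}{4\pi}a\chi(s-\omega\cdot q)+W+Y$, where $W$ and $Y$ vanish at $t=0$ and
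\begin{equation}\label{Y}
   (\partial_t+\partial_s)W=\frac{e}{4\pi}\,\dot{a}\,\chi(s-\omega\cdot q),\qquad
   (\partial_t+\partial_s)Y=-\frac{e}{4\pi}\,bw\,\chi'(s-\omega\cdot q).
\end{equation}
The first term of $f$ is a soliton with the true position and the comparison
velocity. It exerts no force, because $\int\chi\chi'=0$. With
$\vartheta(t,t',\omega)=t-t'-\omega\cdot(q(t)-q(t'))$, integration of (\ref{Y}) along
the characteristics yields
\begin{align}
   \av{Y}(t,\omega) & =\frac{e}{4\pi}\int_0^tdt'\,\psi'(\vartheta)\,(bw)(t'),
   \label{avY}\\
   \Sigma(t):=\cF[W] & =\frac{e^2}{8\pi^2}\int d\omega\int_0^tdt'\,
   \psi'(\vartheta)\,L(\omega,v(t))\,\dot{a}(t').\label{Sigma}
\end{align}
As long as $|v|\le 1/2$, only $|t-t'|\le 4R$ contributes. Finally, (\ref{mu}) becomes
\begin{equation}\label{A}
   \mu_\alpha=p_\alpha(v_\alpha(0))-p_\alpha(\bv_\alpha(0))-A_\alpha(0),\qquad
   \mbox{where}\quad A=\frac{e}{2\pi}\int d\omega\,b^\top\av{Z}.
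\end{equation}
Indeed, by polarization of (\ref{en-mom}) the transverse part of the soliton
contributes $-\frac{e}{2\pi}\int d\omega\,(a\cdot\av{Z})\omega$ to the integral in
(\ref{mu}). Its longitudinal part has $E^\sharp=e\,\omega\chi(s-\omega\cdot q)$ and
contributes $-\frac{e}{2\pi}\int d\omega\,\av{Z}$, by (\ref{planch}).

Let $K_{\alpha\beta}$ be the force on particle $\alpha$ from the retarded field of
particle $\beta\neq\alpha$. Let $\bar{\Sigma}_\alpha$ and $\bar{K}_{\alpha\beta}$ be
obtained by replacing all world lines $q$ by $\bq$. The {\em residual}
\[ \cR_\alpha=\frac{d}{dt}\,p_\alpha(\bv_\alpha)-\bar{\Sigma}_\alpha
   -\sum_{\beta\neq\alpha}\bar{K}_{\alpha\beta} \]
is the amount by which $\bq$, together with its retarded fields, fails to satisfy
(\ref{lorentz}). With $X_\alpha=Z+Y_\alpha$ we have arrived at
\begin{equation}\label{diff}
   \frac{d}{dt}\big(p_\alpha(v_\alpha)-p_\alpha(\bv_\alpha)\big)
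   =\cF_\alpha[X_\alpha]+g_\alpha,\qquad
   g_\alpha=\Sigma_\alpha-\bar{\Sigma}_\alpha
   +\sum_{\beta\neq\alpha}(K_{\alpha\beta}-\bar{K}_{\alpha\beta})-\cR_\alpha.
\end{equation}

The quantities to be estimated are
\[ \sigma(t_1)=\max_\alpha\sup_{0\le t\le t_1}
   \big(|w_\alpha(t)|+\|X_\alpha(t)\|\big),\qquad
   D(t_1)=\max_\alpha\sup_{0\le t\le t_1}\frac{|d_\alpha(t)|}{\eps^{-3/2}+t}. \]
For the rest of this section we fix $t_1\in I$, consider times $t\le t_1$, write
$\sigma=\sigma(t_1)$ and $D=D(t_1)$, and assume
\begin{equation}\label{boot}
   \sigma\le\eps^{1/5},\qquad D\le\sqrt{\eps}/(4C_0).
\end{equation}
Then $|q_\alpha-q_\beta|\asymp\ell$, and all velocities are $\cO(\nu)$, where
$\nu=\sqrt{\eps}+\sigma$. Also $\eta\le\sigma$ and $\|Y_\alpha\|\le 2\sigma$.

\subsection{Self--action}

We again omit the particle index, and begin with the energy balance.

\begin{lemma}\label{energy}
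Let $X$ be $Y$ plus the profile of any free field, and suppose that
$\frac{d}{dt}(p(v)-p(\bv))=\cF[X]+g$. Then
\[ |w(t)|+\|X(t)\|\le C\Big(|w(0)|+\|X(0)\|+\int_0^tdt'\,|g|\Big). \]
\end{lemma}
\pf From (\ref{Y}) we get, for almost every $\omega$,
\begin{equation}\label{X2}
   \frac{d}{dt}\int ds\,|X|^2=-\frac{e}{2\pi}\,bw\cdot\av{X}'.
\end{equation}
No regularity in $s$ is needed here, as $t\mapsto X(t,\cdot+t,\omega)$ is $C^1$ with
values in $L^2$. Let $h(v)=m_{\rm b}(1-v^2)^{-1/2}$ and
\[ \Delta=h(v)-h(\bv)-\bv\cdot(p(v)-p(\bv))
   +\iint ds\,d\omega\,(1-\omega\cdot\bv)|X|^2. \]
As a function of the momentum, $h$ has gradient $v$ and a positive definite Hessian.
Hence $\Delta\asymp|w|^2+\|X\|^2$. The mechanical part of $\Delta$ has the derivative
\[ w\cdot(\cF[X]+g)+\dot{\bv}\cdot\big(p'(\bv)w-p(v)+p(\bv)\big). \]
By (\ref{X2}) and (\ref{id3}) the field part has the derivative
$-w\cdot\cF[X]+\cO(|\dot{\bv}|\,\|X\|^2)$. Thus
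$\dot{\Delta}\le C|g|\sqrt{\Delta}+C\ell^{-2}\Delta$, and the claim follows from
(\ref{ell}) and Gronwall's lemma. \eop

The momentum balance involves the operator
\[ (\cM w)(t)=m_{\rm b}w(t)-\frac{e^2}{3\pi}\int_0^\infty d\tau\,\psi'(\tau)\,w(t-\tau), \]
which multiplies constants by $m_{\rm b}+e^2\psi(0)/3\pi=m$, the renormalized mass. We
will not need any information on the zeros of its symbol.

\begin{lemma}\label{momentum}
Let $X=Z+Y$ and $\Pi=\iint ds\,d\omega\,\omega|X|^2$. For every particle
\begin{gather}
   \int_0^{t_1}dt\,|A|^2\le C\eta^2,\qquad
   \int_0^{t_1}dt\,|\Sigma-\bar{\Sigma}|\le C\nu^2\sigma,\label{trace}\\
   (\cM_\alpha w_\alpha)(t)=\mu_\alpha+\int_0^tdt'\,g_\alpha+A_\alpha(t)
   +\Pi_\alpha(0)-\Pi_\alpha(t)+\cO(\nu^2\sigma).\label{mom}
\end{gather}
\end{lemma}
\pf We have $\av{Z}(t,\omega)=(\chi\ast Z^0)(\omega\cdot q(t)-t,\omega)$, and the first
argument decreases at a rate of at least $1/2$. Hence
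\begin{equation}\label{trace2}
   \int_0^{t_1}dt\int d\omega\,|\av{Z}|^2\le 2\eta^2,
\end{equation}
which proves the first bound. In (\ref{Sigma}) the $\omega$-integral is a matrix
applied to $\dot{\bv}(t')$. This matrix depends smoothly on $t-t'$ and on the triple
$(q(t)-q(t'),v(t),\bv(t'))$. The substitution $\omega\mapsto-\omega$ shows that it is
even in the triple. The triple is $\cO(\nu)$, and it changes by $\cO(\sigma)$ when $q$
is replaced by $\bq$. Thus $|\Sigma-\bar{\Sigma}|\le C\nu\sigma\ell^{-2}$, and
(\ref{ell}) gives the second bound.

Next, (\ref{Y}) and $\int\chi\chi'=0$ imply $\partial_t\av{X}=(1-\omega\cdot v)\av{X}'$.
By (\ref{id2}) and (\ref{X2}) therefore
$\cF[X]=\frac{e}{2\pi}\int d\omega\,b^\top\partial_t\av{X}-\dot{\Pi}$. Consequently
\[ P=p(v)-p(\bv)-\frac{e}{2\pi}\int d\omega\,b^\top\av{X}+\Pi\quad\mbox{satisfies}\quad
   \dot{P}=g-\frac{e}{2\pi}\int d\omega\,(\dot{a}\cdot\av{X})\,\omega, \]
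and $P(0)=\mu_\alpha+\Pi(0)$ by (\ref{A}). In the last integral the part with $Z$ has
an $L^1(0,t_1)$-norm of at most $C\eps^{5/4}\eta$, by (\ref{trace2}) and (\ref{ell}).
In the part with $Y$ we insert (\ref{avY}). The resulting kernel, which acts on
$\dot{\bv}(t)$ and $w(t')$, is odd in $(q(t)-q(t'),\bv(t),\bv(t'))$. So this part is
$\cO(\nu\sigma\ell^{-2})$, and altogether $P(t)=P(0)+\int_0^tg+\cO(\nu^2\sigma)$.

It remains to express $P$ through $w$. The kernel of $\int d\omega\,b^\top\av{Y}$ is
even in $(q(t)-q(t'),\bv(t),\bv(t'))$, and may thus be evaluated at zero with an error
$\cO(\nu^2)$. Since $\int d\omega\,w^\perp=\frac{8\pi}{3}w$ and
$p(v)-p(\bv)=m_{\rm b}w+\cO(\nu^2\sigma)$, we find $P=\cM w-A+\Pi+\cO(\nu^2\sigma)$.
This proves (\ref{mom}). \eop

\subsection{Mutual interaction}

The deviation $w_\beta$ radiates at time $t\le t_1$ in the direction $\omega$ with the
amplitude
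\[ \Gamma_\beta(t,\omega)=\frac{e_\beta}{4\pi}\int_0^{t_1}dt'\,
   \psi'(\vartheta_\beta(t,t',\omega))\,b(\omega,\bv_\beta(t'))\,w_\beta(t'). \]
The obvious bound $|\Gamma_\beta|\le C\sigma$ is useless for us, since the resulting
force $C\sigma/\ell$ has a time integral much larger than $\sigma$. The energy controls
the time integral of $|\Gamma_\beta|^2$, but only on average over the directions,
while another particle sits in one particular direction. Interpolation between the
two bounds is sufficient.

\begin{lemma}\label{ampl}
The function $\Gamma^\ast_\beta(t)=\sup_\omega|\Gamma_\beta(t,\omega)|$ satisfies
$\|\Gamma^\ast_\beta\|_{L^{8/3}(-\infty,t_1)}\le C\sigma$.
\end{lemma}
\pf By (\ref{Y}),
$\Gamma_\beta(t,\omega)=(\chi\ast Y_\beta(t_1))(t_1-t+\omega\cdot q_\beta(t),\omega)$. As
in (\ref{trace2}) this yields
\[ \int_{-\infty}^{t_1}dt\,\|\Gamma_\beta(t)\|^2_{L^2(S^2)}\le 2\|Y_\beta(t_1)\|^2
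   \le 8\sigma^2. \]
In the definition of $\Gamma_\beta$ only $|t-t'|\le 4R$ contributes, and there
$|q_\beta(t)-q_\beta(t')|\le 2R$. Hence each $\omega$-derivative of $\Gamma_\beta$ is
$\cO(\sigma)$. By Sobolev's inequality and interpolation on $S^2$,
\[ \Gamma^\ast_\beta\le C\|\Gamma_\beta\|_{H^2}
   \le C\|\Gamma_\beta\|_{L^2}^{3/4}\|\Gamma_\beta\|_{H^8}^{1/4}
   \le C\sigma^{1/4}\|\Gamma_\beta\|_{L^2}^{3/4}. \]
We raise this to the power $8/3$ and integrate. \eop

Next we derive a formula for $K_{\alpha\beta}$. The retarded Green function of the wave
equation, smeared by $\varphi\ast\varphi$, is the radial wave
$[\psi(\tau-|x|)-\psi(\tau+|x|)]/(4\pi|x|)$, $\tau\ge 0$. The second term does not
contribute, because the particles are more than $2R$ apart. Thus, for $x$ near
$q_\alpha(t)$, the smeared potentials of particle $\beta$ are
\begin{equation}\label{pot}
   e_\beta\int_{-\infty}^tdt'\,
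   \frac{\psi(t-t'-|x-q_\beta(t')|)}{4\pi|x-q_\beta(t')|}\,\big(1,v_\beta(t')\big).
\end{equation}
In what follows, quantities with index $\alpha$ are taken at time $t$ and those with
index $\beta$ at time $t'$. We put
\[ \xi=q_\alpha(t)-q_\beta(t'),\qquad n=\xi/|\xi|,\qquad\theta=t-t'-|\xi|, \]
so that $\partial_t\theta=1-n\cdot v_\alpha$ and
$\partial_{t'}\theta=-(1-n\cdot v_\beta)$. Since $|\xi|$ differs from
$|q_\alpha(t)-q_\beta(t)|$ by at most $(t-t')/2$, on the set $|\theta|\le 2R$ we have
$|\xi|\asymp t-t'\asymp\ell(t)$, and hence also $\ell(t')\asymp\ell(t)$.
Differentiating (\ref{pot}) gives
\[ K_{\alpha\beta}=\frac{e_\alpha e_\beta}{4\pi}\int dt'\,\bigg\{
   \frac{\psi'(\theta)}{|\xi|}\Big[(1-n\cdot v_\beta)n-L(n,v_\alpha)v_\beta^\perp\Big]
   +\frac{\psi(\theta)}{|\xi|^2}\Big[n-v_\alpha\wedge(n\wedge v_\beta)\Big]\bigg\}, \]
where $\perp$ refers to $n$. We insert (\ref{id1}) and integrate by parts in the terms
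which contain the factor $1-n\cdot v_\beta$. Then
$K_{\alpha\beta}=e_\alpha(K^{(1)}+K^{(2)})$ with
\begin{align}
   K^{(1)} & =\frac{e_\beta}{4\pi}\int dt'\,\psi(\theta)\bigg\{\partial_{t'}
   \frac{n-L(n,v_\alpha)a(n,\bv_\beta)}{|\xi|}
   +\frac{n-v_\alpha\wedge(n\wedge v_\beta)}{|\xi|^2}\bigg\},\label{K1}\\
   K^{(2)} & =-\frac{e_\beta}{4\pi}\int dt'\,\frac{\psi'(\theta)}{|\xi|}\,
   L(n,v_\alpha)\,b(n,\bv_\beta)\,w_\beta.\label{K2}
\end{align}
The true accelerations do not appear here. For the comparison motion
$\bar{K}^{(2)}=0$.

\begin{lemma}\label{mutual}
Let $J=\eps^{-1/2}\int_0^{t_1}dt\,\ell^{-2}D(t)$, so that $J\le D$. For
$\alpha\neq\beta$ and $0\le t\le t_1$
\begin{align*}
   \int_0^t|K_{\alpha\beta}-\bar{K}_{\alpha\beta}| & \le C\big(D+\eps^{1/16}\sigma\big),\\
   \Big|\int_0^t(K_{\alpha\beta}-\bar{K}_{\alpha\beta})\Big|
   & \le C\big(J+\sqrt{\eps}\,D+\nu^2\sigma+\eps^{1/16}\sigma^2\big).
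\end{align*}
\end{lemma}
\pf Let $d^\ast(t)=\eps^{-1/2}\ell(t)D(t)$, which bounds all $|d_\beta(t')|$ with
$t'\le t$. Call a function {\em negligible} if its $L^1(0,t_1)$-norm is
$\cO(J+\sqrt{\eps}D+\nu^2\sigma)$. Such functions are compatible with both assertions.
By (\ref{ell}), $d^\ast\ell^{-3}$ and $\nu\sigma\ell^{-2}$ are negligible, and so is
$\sigma\ell^{-3}$.

We first treat $K^{(1)}$. Taking $\theta$ as variable of integration, with
$t'=t_\theta(t)$, we obtain
\begin{equation}\label{K1b}
   K^{(1)}=\frac{e_\beta}{4\pi}\int d\theta\,\psi(\theta)\Big\{
   k_2(\xi,v_\alpha,v_\beta,\bv_\beta)
   +k_1(\xi,v_\alpha,v_\beta,\bv_\beta)\,\dot{\bv}_\beta\Big\}.
\end{equation}
Here $k_i$ is smooth for $\xi\neq 0$ and homogeneous of degree $-i$ in $\xi$, and
$k_2(\xi,0,0,0)=\xi/|\xi|^3$. We fix $|\theta|\le 2R$ and pass from the integrand of
$K^{(1)}$ to that of $\bar{K}^{(1)}$ in two steps.

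In the first step we replace $v_\alpha(t)$, $v_\beta(t_\theta)$ by $\bv_\alpha(t)$,
$\bv_\beta(t_\theta)$. The difference is
\begin{equation}\label{lin}
   h_1(\xi)w_\alpha(t)+h_2(\xi)w_\beta(t_\theta)+\cO(\nu\sigma\ell^{-2}),
\end{equation}
where $h_1$ and $h_2$ are derivatives of $k_2$ at zero velocities. Its $L^1$-norm is
$\cO(\sqrt{\eps}\,\sigma)$. Since $dt_\theta/dt=1+\cO(\nu)$ and $d\xi/dt=\cO(\nu)$,
(\ref{lin}) is also, up to negligible terms, the time derivative of
$h_1(\xi)d_\alpha(t)+h_2(\xi)d_\beta(t_\theta)=\cO(d^\ast\ell^{-2})=\cO(\sqrt{\eps}D)$.

In the second step we replace $t_\theta$ and $\xi$ by the corresponding quantities
$\bar{t}_\theta$ and $\bar{\xi}$ for $\bq$. As functions of $t'$, the two phases differ
by at most $2d^\ast$ and have slopes $\le-1/2$. Hence
$|t_\theta-\bar{t}_\theta|+|\xi-\bar{\xi}|\le Cd^\ast$, and by (\ref{adm}) the
difference is $\cO(d^\ast\ell^{-3})$. The only exception occurs when $0$ lies between
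$t_\theta$ and $\bar{t}_\theta$, in which case the jump of $\dot{\bv}_\beta$ at $0$ adds
$\cO(\eps^3)$. This requires $t\le C\eps^{-1}$ and $|\bar{t}_\theta|\le CD\eps^{-3/2}$.
These $t$ form a set of measure $\cO(D\eps^{-3/2})$, so the additional term is
negligible too. Thus $K^{(1)}-\bar{K}^{(1)}$ obeys both bounds.

We turn to $K^{(2)}$. Let $t_{\rm r}=t_{\rm r}(t)$ be the time $t'$ at which $\theta=0$,
and let $n_{\rm r}$, $\xi_{\rm r}$ be the values of $n$, $\xi$ there. Only
$|t'-t_{\rm r}|\le 4R$ contributes to (\ref{K2}) and to
$\Gamma_\beta(t_{\rm r},n_{\rm r})$. On this interval
\[ n=n_{\rm r}+\cO(\ell^{-1}),\quad|\xi|^{-1}=|\xi_{\rm r}|^{-1}+\cO(\ell^{-2}),\quad
   \theta=\vartheta_\beta(t_{\rm r},t',n_{\rm r})+\cO(\ell^{-1}). \]
Therefore, for any matrix function $H$ on $S^2$,
\begin{equation}\label{far}
   \bigg|\frac{e_\beta}{4\pi}\int dt'\,\frac{\psi'(\theta)}{|\xi|}\,H(n)\,
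   b(n,\bv_\beta)w_\beta\bigg|\le C\|H\|_{C^1}\,\Lambda(t),\qquad
   \Lambda=\frac{\Gamma^\ast_\beta(t_{\rm r})}{\ell}+\frac{\sigma}{\ell^2}.
\end{equation}
By H\"older's inequality, $dt_{\rm r}/dt\ge 1/3$, Lemma \ref{ampl}, and (\ref{ell}),
\begin{equation}\label{far2}
   \int_0^{t_1}dt\,\Lambda\le C\sigma\Big(\int_0^\infty dt\,\ell^{-8/5}\Big)^{5/8}
   +\sqrt{\eps}\,\sigma\le C\eps^{1/16}\sigma.
\end{equation}
The choice $H=L(\cdot,v_\alpha)$ completes the proof of the first assertion. For the
second we write $b_\alpha=b(n,\bv_\alpha)$, $b_\beta=b(n,\bv_\beta)$ and use (\ref{id2}):
\[ K^{(2)}=-\frac{e_\beta}{4\pi}\int dt'\,\partial_t[\psi(\theta)]\,
   \frac{b_\alpha^\top b_\beta w_\beta}{|\xi|}
   -\frac{e_\beta}{4\pi}\int dt'\,\frac{\psi'(\theta)}{|\xi|}\,
   (b_\alpha w_\alpha\cdot b_\beta w_\beta)\,n. \]
At fixed $t'$ we have $\partial_t(b_\alpha^\top b_\beta/|\xi|)=\cO(\nu\ell^{-2})$. Up to
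a negligible function, the first term is thus the time derivative of a quantity
$\cO(\sigma/\ell)=\cO(\nu^2\sigma)$. The second term is of the form (\ref{far}) with
$\|H\|_{C^1}\le C\sigma$, and by (\ref{far2}) its $L^1$-norm is
$\cO(\eps^{1/16}\sigma^2)$. \eop

\subsection{Summary of the estimates}

We measure the quality of the comparison motion by
\[ \varrho_0=\mu+\max_\alpha\int_I|\cR_\alpha|,\qquad
   \varrho_1=\max_\alpha\sup_{t\in I}\frac{1}{\eps^{-3/2}+t}
   \bigg|\int_0^tdt'\Big(\mu_\alpha-\int_0^{t'}\cR_\alpha\Big)\bigg|\le\varrho_0. \]

\begin{lemma}\label{summary}
Under (\ref{boot}) we have
\begin{equation}\label{sum1}
   \int_0^{t_1}dt\,|g_\alpha|\le C(\varrho_0+D+\eps^{1/16}\sigma),\qquad
   \sigma\le C(\eta+\varrho_0+D),
\end{equation}
and for $0\le t\le t_1$
\begin{equation}\label{sum2}
   (\cM_\alpha w_\alpha)(t)=\mu_\alpha-\int_0^t\cR_\alpha+A_\alpha(t)+\Pi_\alpha(0)
   -\Pi_\alpha(t)+\cO\big(J+\sqrt{\eps}D+\eps\sigma+\eps^{1/16}\sigma^2\big).
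\end{equation}
\end{lemma}
\pf Note that $\nu^2\sigma\le 2\eps\sigma+2\eps^{1/5}\sigma^2$. The bound for $g_\alpha$
and (\ref{sum2}) follow from (\ref{diff}) and Lemmas \ref{momentum} and \ref{mutual}.
By (\ref{mu}), $|w_\alpha(0)|\le C(\mu+\eta)$. Hence Lemma \ref{energy} gives
$\sigma\le C(\eta+\varrho_0+D+\eps^{1/16}\sigma)$, and the last term can be absorbed.
\eop

The particular form of the comparison dynamics enters only through the next lemma,
which is proved in Appendix B.

\begin{lemma}\label{residual}
Let $\bq$ be given by (\ref{comp}) and (\ref{scale}). Then
$\int_I|\cR_\alpha|\le C\eps^2$. Moreover, with $j_\alpha$ from (\ref{j}) and some
$t_0=\cO(\eps^{-1})$,
\[ \int_0^t\cR_\alpha=(\iota-1)\,j_\alpha(t)-\iota\,j_\alpha(0)+\cO(\eps^{5/2}),
   \qquad t\in I,\quad t\ge t_0. \]
\end{lemma}


\section{Proof of Theorems \ref{main} and \ref{refined}}

Both theorems are special cases of the following stability estimate.

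\begin{proposition}\label{stab}
Let $\bq$ be a $C^3$ motion on $I$ which satisfies (\ref{adm}). There are
$\eps_1,c_1,C>0$, depending only on $C_0$ and the parameters of the model, such that for
$\eps\le\eps_1$ and $\cE+\varrho_0\le c_1\sqrt{\eps}$ the bounds (\ref{boot}) hold for
all $t_1\in I$, and
\begin{equation}\label{stab-est}
   \sigma\le C(\eta+\varrho_0),\qquad
   D\le C\big(\varrho_1+\eps^{3/4}(\eta+\varrho_0)+(\eta+\varrho_0)^2\big).
\end{equation}
\end{proposition}
\pf The functions $\sigma$ and $D$ are continuous and nondecreasing, with $D(0)=0$ and
$\sigma(0)\le C(\eta+\mu)\le C\eps^{1/4}$. Let $t_1$ be such that (\ref{boot}) holds. We
integrate (\ref{sum2}) over $[0,t]$. The left-hand side becomes
$(\cM_\alpha d_\alpha)(t)=m_\alpha d_\alpha(t)+\cO(\sigma)$. On the right-hand side
$|\Pi_\alpha|\le\sigma^2$, and by (\ref{trace})
\[ \int_0^t|A_\alpha|\le C\eta\sqrt{t}\le C\eps^{3/4}\sigma\,(\eps^{-3/2}+t). \]
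After absorbing the term $\sqrt{\eps}D$ we get
\[ D(t_1)\le C\big(\varrho_1+\eps^{3/4}\sigma(t_1)+\sigma(t_1)^2\big)
   +C\eps^{-1/2}\int_0^{t_1}dt\,\ell^{-2}D(t). \]
The same holds at all earlier times, and $\eps^{-1/2}\int_0^\infty\ell^{-2}=1$. Gronwall's
lemma thus yields $D\le C(\varrho_1+\eps^{3/4}\sigma+\sigma^2)$, with $C$ independent of
$t_1$. We insert this into (\ref{sum1}). Since $\eps^{3/4}+\sigma$ is small,
(\ref{stab-est}) follows. In particular $\sigma\le C\eps^{1/4}$ and
$D\le C(c_1\sqrt{\eps}+\eps)$, where $C$ does not depend on $c_1\le 1$. For small $c_1$
and $\eps$ both inequalities in (\ref{boot}) are therefore strict. By continuity they
persist on all of $I$. \eop

For the motion (\ref{scale}), Lemma \ref{ode} provides (\ref{adm}) and Lemma
\ref{residual} provides $\varrho_1\le\varrho_0\le\mu+C\eps^2$. Hence Theorem \ref{main}
follows with $c_0=c_1/2$.

If $\iota=1$, then by Lemma \ref{residual} the quantity $\mu_\alpha-\int_0^t\cR_\alpha$
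equals $\mu_\alpha+j_\alpha(0)$ up to $\cO(\eps^{5/2})$ for $t\ge t_0$, and up to
$\cO(\eps^2)$ for $t\le t_0$. Thus $\varrho_1\le\tilde{\mu}+C\eps^{5/2}$, while
$\varrho_0\le\tilde{\mu}+C\eps^2$. Now (\ref{stab-est}) gives Theorem \ref{refined}(a).

For part (b) we use $q^{\rm s}$ as comparison motion. It has the same initial positions
and velocities as (\ref{scale}), so that $\cE$ and $\mu$ are unchanged, and its residual
vanishes. We only have to verify (\ref{adm}); note that now $\ell\asymp\eps^{-1}$.
Comparing $q^{\rm s}$ with (\ref{scale}) we have $\sigma+D\le C\eps^2$, which yields the
bounds on the distances and velocities. It also shows that each of the forces
$\cF_\alpha[X_\alpha]$, (\ref{Sigma}), (\ref{K1}), and (\ref{K2}) is $\cO(\eps^2)$. Hence
$\dot{v}^{\rm s}_\alpha=\cO(\eps^2)$. Next we use the identities (\ref{Sigma}) and
(\ref{K1}) with $\bq=q=q^{\rm s}$. Their derivation did not involve $\ddot{\bv}$, and with
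this choice they represent the whole force. A $t$-derivative of these expressions acts
only on $\psi$, $\psi'$, $q_\alpha(t)$, and $v_\alpha(t)$. It is therefore continuous and
$\cO(\eps^2)$, and so is $\ddot{v}^{\rm s}_\alpha$. Thus Proposition \ref{stab} applies,
and the proof is complete. \eop


\section{Proof of Theorem \ref{sharp}}

We may assume $e_1\neq 0$. Let $t_1=T\eps^{-3/2}$ and $t_\ast=t_1/2$, and let $\omega_0$ be
a unit vector. In this section $\eta=\cE_0^{1/2}$, and we consider matched data with
$\|Z^0\|\le\eta$. By Proposition \ref{stab} they satisfy
\begin{equation}\label{apriori}
   \sigma\le C(\eps^2+\eta),\qquad D\le C(\eps^2+\eps^{1/4}\eta),\qquad
   \sup_I|q_\alpha|\le C_\ast\eps^{-1}
\end{equation}
for some $C_\ast$. Let $D^\ast$ be the supremum of $D=D(t_1)$ over these data. Then
${\rm err}_q\asymp\eps^{-3/2}D^\ast$ and ${\rm err}_v\ge D^\ast$. The upper bounds are
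contained in Theorem \ref{main}. For the lower bounds we integrate (\ref{sum2}), using
Lemma \ref{residual} and $|\cM_1d_1|\le C\eps^{-3/2}D$. This gives, for $t\in I$,
\begin{equation}\label{lower}
   \eps^{3/2}\bigg|\int_0^tdt'\,\big(j_1+A_1+\Pi_1(0)-\Pi_1\big)\bigg|
   \le C\big(D+\eps^{5/2}+\eps\sigma+\eps^{1/16}\sigma^2\big).
\end{equation}
We choose three radiation fields, one for each contribution to the left-hand side.

\subsection{No radiation}

Let $Z^0=0$. Then $A_1=0$ and $|\Pi_1|\le\sigma^2\le C\eps^4$. Moreover
$\int_0^tj_1=\frac{e_1}{6\pi}\sum_\beta e_\beta(\bv_\beta(t)-\bv_\beta(0))$. Since
$u_\beta\to u_\beta^{\rm C}$ uniformly on $[0,T]$ as $\eps\to 0$, our hypothesis shows that
this has modulus at least $c\sqrt{\eps}$ for some $t\in I$. Hence (\ref{lower}) yields
\begin{equation}\label{ex1}
   \eps^2\le CD^\ast.
\end{equation}

\subsection{A long wave}

Let $Z^0=\eta\,(8\pi t_\ast/3)^{-1/2}\,\omega_0^\perp$ for $-2t_\ast\le s\le-t_\ast$, and
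$Z^0=0$ otherwise. Then $\|Z^0\|=\eta$. By (\ref{apriori}), $\av{Z}$ vanishes for
$t\le t_\ast-C\eps^{-1}$, and it equals $\eta(8\pi t_\ast/3)^{-1/2}\omega_0^\perp$ for
$t_\ast+C\eps^{-1}\le t\le t_1-C\eps^{-1}$. At all times it is $\cO(\eps^{3/4}\eta)$. As
$b^\top y=y+\cO(\sqrt{\eps}|y|)$ for $y\cdot\omega=0$, we obtain
$|\int_0^{t_1}A_1|\ge c\eps^{-3/4}\eta$. Since $j_1=\cO(\eps^2)$, (\ref{lower}) implies
\begin{equation}\label{ex2}
   \eps^{3/4}\eta\le C(D^\ast+\eps^2+\eta^2).
\end{equation}

\subsection{A short pulse}

We construct a pulse whose electric field makes particle $1$ oscillate, and whose
magnetic field is in phase with the resulting velocity. Take a real function
$0\neq\zeta_0\in C_0^\infty(]R,\infty[)$. Then $\zeta=\chi\ast\zeta_0$ is nonzero and
supported in $]0,\infty[$. For $0<\kappa\le 1$ let
\[ H(\tau,\omega)=\Big[\frac{3\kappa}{4e_1}(\cM_1\zeta_0)(\tau)
   +(\omega\cdot\omega_0)\,\zeta_0'(\tau)\Big]\omega_0^\perp,\qquad
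   Z^0(s,\omega)=\eta\,H(\omega\cdot x_\ast-t_\ast-s,\omega), \]
with $\zeta_0$ so small that $\|H\|\le 1$ for all $\kappa$. The constants below do not
depend on $\kappa$ until $\kappa$ is fixed.

The matched data depend continuously on the focus $x_\ast$. By (\ref{apriori}),
$x_\ast\mapsto q_1(t_\ast)$ is thus a continuous map of the ball
$|x_\ast|\le C_\ast\eps^{-1}$ into itself. By Brouwer's theorem we can choose
$x_\ast=q_1(t_\ast)$. For particle $1$ we then have, with
$\vartheta=\vartheta_1(t,t_\ast,\omega)$,
\[ \av{Z}=\eta\,(\chi\ast H)(\vartheta,\omega),\qquad
   \av{Z}'=\eta\,\partial_\tau(\chi\ast H)(\vartheta,\omega), \]
and $\chi\ast H$ is obtained from $H$ by replacing $\zeta_0$ with $\zeta$. Both expressions
vanish outside an interval $I_\ast=[t_\ast,t_\ast+C]$, and on $I_\ast$ we have
$\vartheta=t-t_\ast+\cO(\nu)$. The part of $H$ which is odd in $\omega$ integrates to zero
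over $S^2$. Hence
\[ A_1(t)=\kappa\eta\,(\cM_1\zeta)(t-t_\ast)\,\omega_0+\cO(\nu\eta),\qquad
   \int_I|\cF_1[Z]|\le C(\kappa+\nu)\eta. \]

Let $\lambda=\eps^2+\eps^{1/16}\eta$. By (\ref{apriori}) and (\ref{sum1}), the quantities
$\nu\eta$, $\sigma^2$, $D$, and $\int_I|g_1|$ are all $\cO(\lambda)$. We apply Lemma
\ref{energy} with $X=Y_1$ and $g=g_1+\cF_1[Z]$, noting that $w_1(0)=0$ by (\ref{A}). The
result is
\begin{equation}\label{Ysmall}
   |w_1|+\|Y_1\|\le C\lambda\ \mbox{ on }[0,t_\ast],\qquad
   |w_1|+\|Y_1\|\le C(\kappa\eta+\lambda)\ \mbox{ on }I.
\end{equation}
By (\ref{sum2}), $\cM_1w_1=A_1+\cO(\lambda)$. Thus
$\tilde{w}=w_1-\kappa\eta\,\zeta(\cdot-t_\ast)\omega_0$ satisfies
$\cM_1\tilde{w}=\cO(\lambda)$, and $\tilde{w}=\cO(\lambda)$ before $t_\ast$. Gronwall's
lemma, applied to this Volterra equation on the bounded interval $I_\ast$, gives
\begin{equation}\label{response}
   w_1(t)=\kappa\eta\,\zeta(t-t_\ast)\,\omega_0+\cO(\lambda),\qquad t\in I_\ast.
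\end{equation}

We can now compute the momentum transfer. We have
$\Pi_1(t)-\Pi_1(0)=2\iint ds\,d\omega\,(Z\cdot Y_1)\omega+\cO(\|Y_1\|^2)$. By (\ref{Y})
the first term has the time derivative
$-\frac{e_1}{2\pi}\int d\omega\,(bw_1\cdot\av{Z}')\omega$. Hence it is zero before
$I_\ast$ and constant after $I_\ast$. We insert (\ref{response}). To leading order only
the odd part of $H$ contributes, and
$\int d\omega\,(\omega\cdot\omega_0)|\omega_0^\perp|^2\omega=\frac{8\pi}{15}\omega_0$.
Since $\int\zeta\zeta''=-\int(\zeta')^2$, we find for $t$ after $I_\ast$
\[ \Pi_1(t)-\Pi_1(0)=\frac{4e_1}{15}\,\kappa\eta^2\Big(\int(\zeta')^2\Big)\omega_0
   +\cO(\kappa^2\eta^2+\eta\lambda+\lambda^2). \]
Before $I_\ast$ the left-hand side is $\cO(\lambda^2)$, and $\int_I|A_1|\le C\eta$. We now
fix $\kappa$ so small that the explicit term is at least twice the term
$\cO(\kappa^2\eta^2)$. Then (\ref{lower}) with $t=t_1$ gives
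$\eta^2\le C(D+\eps^2+\eps\eta+\eps^{1/16}\eta^2)$. From this, by Young's inequality, and
from (\ref{response}) we conclude that for small $\eps$
\begin{equation}\label{ex3}
   \eta^2\le C(D^\ast+\eps^2),\qquad\eta\le C({\rm err}_v+\eps^2).
\end{equation}

Together, (\ref{ex1}), (\ref{ex2}), and (\ref{ex3}) show that
$\eps^2+\eps^{3/4}\eta+\eta^2\le CD^\ast$ and $\eps^2+\eta\le C\,{\rm err}_v$, as claimed.
In all three examples $\av{Z}$ and $\av{Z}'$ vanish for every particle as long as
$t\le t_\ast-C\eps^{-1}$. By (\ref{A}) and uniqueness, the motion up to this time is the
one without radiation. This proves the last statement of the theorem. \eop


\section{Appendix A: Proof of Lemma \ref{ode}}

Here $t$ denotes the time on the orbital scale. Let
$\delta=\min_{\alpha\neq\beta}|r_\alpha-r_\beta|$. On a region where the velocities are
bounded and $\delta$ is bounded below, the matrix which multiplies the accelerations in
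(\ref{comp}) is ${\rm diag}(m_\alpha)+\cO(\eps)$. For small $\eps$ the equation thus takes
the form $\dot{u}=F_\eps(r,u)$, where $F_\eps$ is smooth in $(\sqrt{\eps},r,u)$ and
\begin{equation}\label{symbol}
   |\partial_r^k\partial_u^lF_\eps|\le C_{kl}\,\delta^{-2-k}.
\end{equation}
By continuous dependence, the solution converges to the Coulomb solution as $\eps\to 0$,
uniformly on each compact interval on which the latter exists. For $T<\infty$ this gives
\begin{equation}\label{disp}
   |u_\alpha(t)|\le C,\qquad\delta(t)\ge c(1+t)
\end{equation}
on $[0,T]$, and on a slightly longer interval as well.

Let $T=\infty$. By (\ref{H}) the Coulomb accelerations are $\cO(t^{-2})$. Hence
$u^{\rm C}_\alpha(t)$ and $r^{\rm C}_\alpha(t)/t$ have a common limit $u_\alpha^\infty$, and
$|u_\alpha^\infty-u_\beta^\infty|\ge 8\kappa$ for $\alpha\neq\beta$ and some $\kappa>0$. For
$t_2$ large and then $\eps$ small,
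\[ |u_\alpha(t_2)-u_\alpha^\infty|+|r_\alpha(t_2)/t_2-u_\alpha^\infty|<\kappa. \]
As long as $|u_\alpha-u_\alpha^\infty|\le 2\kappa$ on $[t_2,t]$ for all $\alpha$, we have
$|r_\alpha(t)-tu_\alpha^\infty|\le 2\kappa t$ and thus $\delta(t)\ge 4\kappa t$. By
(\ref{symbol}) then $|u_\alpha(t)-u_\alpha(t_2)|\le C/t_2$, with $C$ independent of
$t_2\ge 1$. This is less than $\kappa$ if $t_2$ was chosen large enough. So the condition
is never violated, and (\ref{disp}) holds on $[0,\infty[$.

By (\ref{symbol}) and (\ref{disp}), each application of
$u\cdot\partial_r+F_\eps\cdot\partial_u$ to $F_\eps$ gains a factor $(1+t)^{-1}$. Hence
$|(d/dt)^ku_\alpha|\le C_k(1+t)^{-k-1}$ for $k\ge 1$. Rescaling by (\ref{scale}) yields
(\ref{adm}) and (\ref{higher}). \eop


\section{Appendix B: Proof of Lemma \ref{residual}}

Only the comparison motion occurs in this appendix, and we omit the bars. We use
(\ref{higher}) and $\ell^{-1}\le\eps$ throughout.

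\subsection{The self--force}

Let $t\ge 4R$ and put $\tau=t-t'\in[0,4R]$ in (\ref{Sigma}). Then
\[ \vartheta=(1-\omega\cdot v)\tau+\cO(\ell^{-2}),\qquad
   \dot{a}(t')=\dot{a}(t)-\tau\,\ddot{v}^\perp+\cO(\eps^2\ell^{-2}). \]
By (\ref{id2}) with $w=0$ we have
$L(\omega,v)\dot{a}=(1-\omega\cdot v)\frac{d}{dt}(a+\frac12|a|^2\omega)$. Using
$\int_0^\infty\psi'=-4\pi m_{\rm e}$ and $\int_0^\infty\tau\psi'=-1/2$, we obtain
\[ \Sigma=-\frac{e^2m_{\rm e}}{2\pi}\,\frac{d}{dt}\int d\omega\,
   \Big(a+\frac12|a|^2\omega\Big)+\frac{e^2}{6\pi}\,\ddot{v}+\cO(\eps^2\ell^{-2}). \]
The integrals are analytic in $v$, with
\[ \frac{1}{4\pi}\int d\omega\,a=\Big(\frac23+\frac{2}{15}v^2\Big)v+\cO(|v|^5),\qquad
   \frac{1}{8\pi}\int d\omega\,|a|^2\omega=\frac{2}{15}v^2v+\cO(|v|^5). \]
Expanding also $p_\alpha$, we get for $t\ge 4R$
\begin{equation}\label{self}
   \frac{d}{dt}\,p_\alpha(v_\alpha)-\Sigma_\alpha
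   =\frac{d}{dt}\Big[\Big(m_\alpha+\frac12m_\alpha^\ast v_\alpha^2\Big)v_\alpha\Big]
   -\frac{e_\alpha^2}{6\pi}\,\ddot{v}_\alpha+\cO(\eps^2\ell^{-2}).
\end{equation}

\subsection{The mutual force}

Define $t_{\alpha\beta}$ by $t_{\alpha\beta}=|q_\alpha(t_{\alpha\beta})-q_\beta(0)|$, and let
$t>t_{\alpha\beta}+4R$. Then only $t'>0$ contributes to (\ref{pot}). That expression equals
$e_\beta\int d\theta\,\psi(\theta)(\Phi,{\bf A})(x,t-\theta)$, where $(\Phi,{\bf A})$ are the
retarded potentials of a unit point charge on the world line $q_\beta$.

To expand them, we measure lengths in units of $\ell(t)$ and times in units of
$\ell(t)/\sqrt{\eps}$. Between the retarded and the present time the world line then has
bounded derivatives of all orders, and its distance from $x$ is of order one. The inverse
speed of light is $\epsilon=\sqrt{\eps}$. By the implicit function theorem the integrals
\[ \int dt'\,\frac{\delta(t-t'-\epsilon|x-q_\beta(t')|)}{|x-q_\beta(t')|}\,
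   \big(1,v_\beta(t')\big) \]
are smooth in $x$, $t$, and $\epsilon\in[0,\sqrt{\eps}]$, with uniformly bounded
derivatives. Their $k$th derivative in $\epsilon$ at $\epsilon=0$ is
$(-\partial_t)^k[|x-q_\beta(t)|^{k-1}(1,v_\beta(t))]$. Back in the original units, and with
$\xi=x-q_\beta(t)$ and $n=\xi/|\xi|$, Taylor's formula gives
\[ 4\pi\Phi=\frac{1}{|\xi|}+\frac12\partial_t^2|\xi|-\frac16\partial_t^3|\xi|^2
   +\cO(\eps^2\ell^{-1}),\qquad
   4\pi{\bf A}=\frac{v_\beta}{|\xi|}-\dot{v}_\beta+\cO(\eps^{3/2}\ell^{-1}). \]
In the remainders an $x$-derivative gains a factor $\ell^{-1}$ and a $t$-derivative a
factor $\sqrt{\eps}\,\ell^{-1}$. They thus contribute $\cO(\eps^2\ell^{-2})$ to the force.
Since $\psi$ is even, omitting the average over $\theta$ in the explicit terms changes the
fields by $\cO(\eps\ell^{-4})$ only.

The terms $-\frac16\partial_t^3|\xi|^2$ and $-\dot{v}_\beta$ produce the electric field
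$\ddot{v}_\beta/6\pi$ and no magnetic field. The gauge transformation generated by
$\partial_t|\xi|/8\pi$ takes the other terms into
\[ \Phi_{\rm D}=\frac{1}{4\pi|\xi|},\qquad
   {\bf A}_{\rm D}=\frac{v_\beta+(n\cdot v_\beta)n}{8\pi|\xi|}. \]
Let $G_{\alpha\beta}$ be the Lorentz force which the potentials
$e_\beta(\Phi_{\rm D},{\bf A}_{\rm D})$ exert on particle $\alpha$. We have shown that for
$t>t_{\alpha\beta}+4R$
\begin{equation}\label{mut}
   K_{\alpha\beta}=G_{\alpha\beta}+\frac{e_\alpha e_\beta}{6\pi}\,\ddot{v}_\beta
   +\cO(\eps^2\ell^{-2}).
\end{equation}
Now $e_\alpha e_\beta(v_\alpha\cdot{\bf A}_{\rm D}-\Phi_{\rm D})$ is precisely the pair term
of the Darwin Lagrangian on the microscopic scale. Moreover
$m_\beta\dot{u}_\beta=-\nabla_{r_\beta}U+\cO(\eps)$, where the remainder is $\eps$ times a
function which obeys (\ref{symbol}). Hence (\ref{comp}) implies
\begin{equation}\label{comp2}
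   \frac{d}{dt}\Big[\Big(m_\alpha+\frac12m_\alpha^\ast v_\alpha^2\Big)v_\alpha\Big]
   =\sum_{\beta\neq\alpha}G_{\alpha\beta}+\iota\,\frac{dj_\alpha}{dt}+\cO(\eps^2\ell^{-2}).
\end{equation}

\subsection{The initial time slip}

For $0\le t\le 4R$, (\ref{Sigma}) gives
$\Sigma_\alpha=\frac{e_\alpha^2}{3\pi}(\psi(t)-\psi(0))\dot{v}_\alpha(0)+\cO(\eps^{5/2})$.
Compared with (\ref{self}) there is thus an additional force
$\frac{e_\alpha^2}{3\pi}\psi(t)\dot{v}_\alpha(0)+\cO(\eps^{5/2})$. Its integral over $[0,4R]$
is $\frac{e_\alpha^2}{6\pi}\dot{v}_\alpha(0)+\cO(\eps^{5/2})$.

For the mutual force write $q_\alpha(0)-q_\beta(0)=ln$ with $|n|=1$, and let
$y=\dot{v}_\beta(0)$. Then $l\asymp\eps^{-1}$ and $t_{\alpha\beta}=l+\cO(\eps^{-1/2})$. For
$0\le t<t_{\alpha\beta}-4R$ particle $\alpha$ feels the field of the uniform motion
$q_\beta(0)+tv_\beta(0)$, to which the above expansion applies as well. The position of
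this uniform motion differs from $q_\beta(t)$ by $-\frac12t^2y+\cO(\sqrt{\eps})$, its
velocity differs from $v_\beta(t)$ by $\cO(\eps)$, and its acceleration is zero. Hence the
terms of $G_{\alpha\beta}$ which are quadratic in the velocities change by $\cO(\eps^{7/2})$.
From the Coulomb term and the acceleration term we obtain, compared with (\ref{mut}), the
additional force
\[ \frac{e_\alpha e_\beta}{4\pi}\bigg(\frac{t^2}{2}\,\frac{y-3(n\cdot y)n}{l^3}
   +\frac{y+(n\cdot y)n}{2l}\bigg)+\cO(\eps^{7/2}). \]
It is $\cO(\eps^3)$, and its integral over $[0,t_{\alpha\beta}-4R]$ equals
$\frac{e_\alpha e_\beta}{6\pi}\,y+\cO(\eps^{5/2})$. Finally, for
$|t-t_{\alpha\beta}|\le 4R$ we see from (\ref{K1b}) that $K_{\alpha\beta}$ is the Coulomb
force up to $\cO(\eps^{5/2})$. This interval therefore contributes $\cO(\eps^{5/2})$.

Let $S_\alpha$ be the sum of all these additional forces. It is supported in $[0,t_0]$ for
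some $t_0=\cO(\eps^{-1})$, and
\[ \int|S_\alpha|\le C\eps^2,\qquad\int S_\alpha=j_\alpha(0)+\cO(\eps^{5/2}). \]
By (\ref{self}), (\ref{mut}), and (\ref{comp2}) we have on all of $I$
\[ \cR_\alpha=(\iota-1)\,\frac{dj_\alpha}{dt}-S_\alpha+\cO(\eps^2\ell^{-2}). \]
Since $dj_\alpha/dt=\cO(\sqrt{\eps}\,\ell^{-3})$, both assertions of the lemma follow from
(\ref{ell}). \eop


\end{document}
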